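\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\Aut}{\mathrm{Aut}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]

\begin{document}
\title[Conjugacy of Conformal Vectors of Strong CFT Type]{A Short Proof of the Conjugacy of Conformal Vectors of Strong CFT Type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Moriwaki proved that any two conformal vectors of strong CFT type in a simple vertex algebra are conjugate under the full vertex algebra automorphism group. We give a short proof of this theorem, with a closed formula for a conjugating automorphism. The point is to read the strong CFT condition as the inclusion $L(1)V\subset L(0)V$, which can be tested in the grading of another conformal vector. As an application, we recover the triangular decomposition of the automorphism group.
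\end{abstract}

\maketitle

\section{Introduction}

A vertex operator algebra (VOA) consists of a vertex algebra and a choice of conformal vector \cite{Bo,FLM}, and one may ask how much the result depends on that choice. Matsuo and Nagatomo \cite{MN} answered this question for the Heisenberg vertex algebra of rank one. Carpi, Kawahigashi, Longo and Weiner \cite[Proposition 4.8]{CKLW} showed that a self-dual VOA structure of CFT type on a vertex algebra is determined by its grading. Moriwaki \cite[Theorem 5.1]{Mo} then treated conformal vectors whose gradings are unrelated.

His theorem states that if $V$ is a simple vertex algebra and $\omega,\omega'$ are conformal vectors of strong CFT type, then some vertex algebra automorphism of $V$ sends $\omega$ to $\omega'$. The purpose of this paper is to give a short proof of it (Theorem \ref{main}). Write $L(n)$, $V_n$ and $\pr_n$ for the Virasoro operators, weight spaces and projections defined by $\omega$, and use primes for those of $\omega'$. We show that
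\[
v\longmapsto \pr'_n\bigl(\exp(u(1))v\bigr)\qquad (v\in V_n),\qquad\text{where } u=\pr_1(\omega'),
\]
is such an automorphism.

The only earlier proof known to us is that of \cite{Mo}, and it passes through a third conformal structure. After $\omega'$ has been moved into $\bigoplus_{n\geq2}V_n$, its component $\pr_2(\omega')$ is shown in turn to be a conformal vector, to be of CFT type, and to be of strong CFT type. This requires a comparison of eigenspaces along a filtration \cite[Lemmas 3.6, 3.7, 5.1 and Corollary 3.2]{Mo}. The component has the form $\omega+L(-1)h$ with $h\in V_1$, and $h=0$ is obtained by diagonalizing $h(0)$ and using the invariant bilinear form to find a suitable vector of weight one for both structures \cite[Lemma 5.2]{Mo}.

The following idea removes all of these steps. The condition $L'(1)V'_1=0$ is awkward because we do not know where $V'_1$ lies. However, it is equivalent to
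\[
L'(1)V\subset L'(0)V,
\]
which mentions no weight space, and so can be applied directly to the vectors of $V_1$. If $\omega$ and $\omega'$ agree modulo the vacuum and the image of $L(-1)$, this shows at once that $L'(0)-L(0)$ strictly raises degrees. As that hypothesis is symmetric in $\omega$ and $\omega'$, the two gradings define the same decreasing filtration (Lemma \ref{key}).

The remaining ingredients are known, and we include their brief proofs. The automorphisms $\exp(u(1))$ come from \cite[Section 1.5]{MN}, and are used to remove the weight one component of a conformal vector in \cite[Lemma 4.4]{Mo}. The vectors $d$ with $d(0)=0$ were determined in \cite[Theorem 3]{DLMM}; we use the skew-symmetry argument of \cite[Lemmas 4.1, 4.2]{Mo}. The construction of an automorphism from two gradings with the same filtration is \cite[Lemma 3.3]{Mo}, and Lemma \ref{nondeg} below is a consequence of Li's work \cite{Li}. The operator $L(1)-2h(1)$ is already used to detect $h$ in \cite[Lemma 5.2]{Mo}; see also \cite[Section 3]{SY}, where it serves to construct self-dual structures.

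Section 2 fixes the terminology. Section 3 constructs the two automorphisms that we need, and Section 4 proves the key lemma and the main theorem. Section 5 deduces the decomposition of the automorphism group.

\section{Preliminaries and Notation}

\subsection{Preliminaries}\mbox{}

The base field $\K$ is any field of characteristic zero, for example $\mathbb{R}$ or $\mathbb{C}$ as in \cite{Mo}. Let $V$ be a vertex algebra with vacuum $\1\neq0$ and products $a(n)b$, and put $Ta=a(-2)\1$. We use the following standard identities \cite[Section 3.1]{LL}:
\begin{gather}
\1(n)=\delta_{n,-1}\,\mathrm{id},\qquad (Ta)(n)=-n\,a(n-1), \label{transl}\\
a(n)b=\sum_{j\geq0}\frac{(-1)^{n+j+1}}{j!}\,T^j\bigl(b(n+j)a\bigr), \label{skew}\\
[a(m),b(n)]=\sum_{j\geq0}\binom{m}{j}\bigl(a(j)b\bigr)(m+n-j). \label{comm}
\end{gather}

A \emph{conformal vector} is a vector $\omega$ whose modes $L(n)=\omega(n+1)$ satisfy the Virasoro relations, such that $L(-1)=T$, $V=\bigoplus_{n\in\Z}V_n$ with $V_n=\ker(L(0)-n)$, and $\omega\in V_2$. In this case $\1\in V_0$ and
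\begin{equation}\label{deg}
V_m(k)V_n\subset V_{m+n-k-1}.
\end{equation}
It is \emph{of CFT type} if $V_n=0$ for $n<0$, $V_0=\K\1$, and each $V_n$ is finite-dimensional. It is \emph{of strong CFT type} if in addition $L(1)V_1=0$. An \emph{automorphism} of $V$ is a linear bijection preserving $\1$ and all the products. An automorphism $g$ carries $\omega$ to a conformal vector of the same type, with weight spaces $g(V_n)$.

Suppose that $V$ has a conformal vector. An ideal is then the same thing as a subspace stable under all the operators $v(k)$, and $V$ is \emph{simple} if its only ideals are $0$ and $V$. Apart from the identities above, we quote one general fact: the ideal generated by a vector $h$ is the linear span of the vectors $v(k)h$ with $v\in V$ and $k\in\Z$ \cite[Proposition 4.5.6]{LL}.

Simplicity enters only through the following lemma.

\begin{lem}[cf. \cite{Li}]\label{nondeg}
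Let $V$ be simple and let $\omega$ be of strong CFT type. If $h\in V_1$ and $h(1)V_1=0$, then $h=0$.
\end{lem}

\begin{proof}
It suffices to show that $v(n)h=0$ for all $n\geq0$ and $v\in V_n$, since then the ideal generated by $h$ does not contain $\1$. For $n=0$ this is \eqref{transl}, and for $n=1$ we have $v(1)h=h(1)v=0$ by \eqref{skew}. For $n\geq2$, both $h$ and $v(n-1)h$ lie in $V_1$, so \eqref{comm} and \eqref{transl} give
\[
0=[L(1),v(n-1)]h=(n-1)\,v(n)h+(L(1)v)(n-1)h.
\]
The last term vanishes by induction on $n$.
\end{proof}

\subsection{Notation}\mbox{}

From now on, $\omega$ and $\omega'$ are conformal vectors of $V$. The words ``degree'' and ``component'' refer to the grading of $\omega$, and primed symbols refer to $\omega'$.

\medskip
\begin{tabular}{ll}
$\pr_n$ & The projection of $\bigoplus_kV_k$ onto $V_n$.\\
$V_{\geq n}$ & The subspace $\bigoplus_{k\geq n}V_k$.\\
$N$ & The subspace $\K\1+TV$.\\
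$\Aut\,V$ & The group of all automorphisms of the vertex algebra $V$.
\end{tabular}
\medskip

The subspace $N$ is graded and does not depend on $\omega$. By \eqref{transl}, $x(0)=0$ for all $x\in N$.

\section{Two Constructions of Automorphisms}

The first construction makes two conformal vectors agree modulo $N$.

\begin{lem}\label{lower}
Let $\omega$ be of CFT type and put $u=\pr_1(\omega')$. Then $g=\exp(u(1))$ belongs to $\Aut\,V$, and $\omega'-g(\omega)\in N$.
\end{lem}

\begin{proof}
We have $\ker T=\K\1$. Indeed, if $Tx=0$, then $x(k)=0$ for $k\geq0$ by \eqref{transl}, so $\omega(1)x=0$ by \eqref{skew}.

Put $d=\omega'-\omega$, so that $d(0)=T-T=0$. By \eqref{skew},
\[
0=d(0)\omega=T\bigl((L(0)-1)d+Ty\bigr)
\]
for some $y\in V$. Hence $(L(0)-1)d\in N$. As $N$ is graded, every component of $d$ other than $u$ lies in $N$. Thus $d-u\in N$, and in particular $u(0)=d(0)=0$.

Now \eqref{comm} says that $u(1)$ is a derivation of all the products. It has degree $-1$, so it is locally nilpotent and $g\in\Aut\,V$. By \eqref{skew}, $u(1)\omega=u-TL(1)u=u$. Therefore $g(\omega)\in\omega+u+\K\1$, and $\omega'-g(\omega)\in d-u+\K\1\subset N$.
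\end{proof}

The second construction identifies two gradings that define the same filtration.

\begin{lem}\label{upper}
Suppose that $V_{\geq n}=V'_{\geq n}$ for all $n$, and that $\omega'-\omega\in V_{\geq3}$. Then the linear map $\psi$ which equals $\pr'_n$ on each $V_n$ belongs to $\Aut\,V$, and $\psi(\omega)=\omega'$.
\end{lem}

\begin{proof}
Both $V_n$ and $V'_n$ are complements of $V_{\geq n+1}$ in $V_{\geq n}$. So $\psi$ is bijective, and for $v\in V_n$ the vector $\psi(v)$ is the unique element of $V'_n$ congruent to $v$ modulo $V_{\geq n+1}$. In particular, $\psi(\1)=\1$ and $\psi(\omega)=\omega'$. Let $v\in V_m$ and $w\in V_n$. By \eqref{deg}, the vector $\psi(v)(k)\psi(w)$ lies in $V'_{m+n-k-1}$ and is congruent to $v(k)w$ modulo $V_{\geq m+n-k}$. It therefore equals $\psi(v(k)w)$.
\end{proof}

\section{Filtrations of Conformal Vectors of Strong CFT Type}

The following lemma links the two constructions.

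\begin{lem}\label{key}
Let $V$ be simple, and let $\omega,\omega'$ be of strong CFT type with $\omega'-\omega\in N$. Then $V_{\geq n}=V'_{\geq n}$ for all $n$, and $\omega'-\omega\in V_{\geq3}$.
\end{lem}

\begin{proof}
Since $T\1=0$, we can write $\omega'=\omega+c\1+Tb$ with $c\in\K$ and $b\in V_{\geq1}$. Put $h=\pr_1(b)$. By \eqref{transl},
\[
L'(0)=L(0)-b(0),\qquad L'(1)=L(1)-2b(1).
\]
The operator $L'(0)$ kills $\1$, and it preserves $V_{\geq1}$ by \eqref{deg}. Since $L'(1)V'_1=0$, we obtain
\[
L'(1)V\subset\bigoplus_{n\neq0}V'_n=L'(0)V\subset V_{\geq1}.
\]
Hence, for every $v\in V_1$,
\[
0=\pr_0\bigl(L'(1)v\bigr)=L(1)v-2h(1)v=-2h(1)v.
\]
By Lemma \ref{nondeg}, $h=0$. Thus $b\in V_{\geq2}$, and $b(0)$ strictly raises degrees.

Let $0\neq v\in V'_n$, and let $m$ be the degree of its lowest nonzero component. Applying $\pr_m$ to $L(0)v-b(0)v=nv$ gives $m=n$. So $V'_{\geq n}\subset V_{\geq n}$ for all $n$, and equality holds because the hypotheses are symmetric in $\omega$ and $\omega'$. Finally, $\omega'\in V'_2\subset V_{\geq2}$ forces $c=0$, so $\omega'-\omega=Tb\in V_{\geq3}$.
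\end{proof}

We arrive at \cite[Theorem 5.1]{Mo}.

\begin{thm}[Main Theorem]\label{main}
Any two conformal vectors $\omega,\omega'$ of strong CFT type in a simple vertex algebra $V$ are conjugate under $\Aut\,V$. Explicitly, if $u=\pr_1(\omega')$, then
\[
f(v)=\pr'_n\bigl(\exp(u(1))v\bigr)\qquad(v\in V_n)
\]
defines an automorphism $f$ with $f(\omega)=\omega'$.
\end{thm}

\begin{proof}
Take $g$ from Lemma \ref{lower}. Then $g(\omega)$ is of strong CFT type, with weight spaces $g(V_n)$, and $\omega'-g(\omega)\in N$. Lemmas \ref{key} and \ref{upper}, applied to $g(\omega)$ and $\omega'$, give an automorphism $\psi$ which equals $\pr'_n$ on $g(V_n)$ and sends $g(\omega)$ to $\omega'$. We have $f=\psi g$.
\end{proof}

\begin{rem}
The proof never uses the finite-dimensionality of the weight spaces. Moreover, it is enough to assume that $\omega'$ is a conformal vector with $L'(1)V'_1=0$. Indeed, Lemma \ref{lower} still reduces us to the case $\omega'-\omega\in N$, and the proof of Lemma \ref{key} uses nothing more about $\omega'$ up to the equality $m=n$. That equality shows that $\pr_n$ embeds $V'_n$ in $V_n$ for all $n\in\Z$, so $\omega'$ is automatically of CFT type.
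\end{rem}

\section{Decomposition of the Vertex Algebra Automorphism Group}

In this section, we recover \cite[Theorem 6.1]{Mo}. Let $\Aut_\omega V$ be the stabilizer of $\omega$. Let $\Aut^+V$ (resp. $\Aut^-V$) be the group of automorphisms $f$ such that $f(v)$ and $v$ have the same lowest (resp. highest) nonzero component for every $v\neq0$.

\begin{cor}
Let $V$ be simple and let $\omega$ be of strong CFT type. Every $f\in\Aut\,V$ has a unique expression $f=gpk$ with $g\in\Aut^-V$, $p\in\Aut_\omega V$ and $k\in\Aut^+V$.
\end{cor}

\begin{proof}
Lemma \ref{lower} gives $g\in\Aut^-V$ with $f(\omega)-g(\omega)\in N$. Automorphisms preserve $N$, so $g^{-1}f(\omega)-\omega\in N$. Lemmas \ref{key} and \ref{upper} give $\psi\in\Aut^+V$ with $\psi(\omega)=g^{-1}f(\omega)$. Then $p=\psi^{-1}g^{-1}f$ fixes $\omega$, and hence preserves the grading. Thus $k=p^{-1}\psi p$ lies in $\Aut^+V$, and $f=gpk$.

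Suppose that $gpk=g_1p_1k_1$ are two such expressions. Then $g_1^{-1}g=p_1k_1k^{-1}p^{-1}$ lies in $\Aut^-V$ and preserves every $V_{\geq n}$, so it is the identity. Next, $p_1^{-1}p=k_1k^{-1}$ lies in $\Aut^+V$ and preserves every $V_n$, so it is also the identity.
\end{proof}

\end{document}
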